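\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem*{primedtheorem}{Theorem 1$'$}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\KV}{K_{0}(Var_{\CC})}
\newcommand{\nvec}{\mathbf{n}}
\newcommand{\Cnil}{C^{A\text{-nil}}}
\newcommand{\CAinv}{C^{A\text{-inv}}}
\newcommand{\CBinv}{C^{B\text{-inv}}}

\title[Commuting varieties via an exchange of semisimple parts]
{Motivic classes of commuting varieties via an exchange of semisimple parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

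\begin{document}

\begin{abstract}
Bryan and Morrison used power structures on the Grothendieck ring of
stacks to find the motivic class of the set of commuting pairs of
matrices whose first member has a given Jordan type. We derive their
formula by linear algebra. The one new step is to exchange the
semisimple parts of the two matrices, after which the classical argument
of Feit and Fine works one Jordan type at a time. We obtain the formula
in the unlocalized Grothendieck ring of varieties, and we also recover
its companion for the cyclic quiver.
\end{abstract}

\maketitle

\section{Introduction}

We write $[X]$ for the class of $X$ in the Grothendieck ring $\KV$ of
complex varieties, and $\LL$ for the class of the affine line. The
classes $[\GL(b)]=\prod_{i=0}^{b-1}(\LL^{b}-\LL^{i})$ become units in
\[
M_{\CC}=\KV\left[\LL^{-1},\,(\LL^{b}-1)^{-1}:b\geq 1\right],
\]
and in this ring we set
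\[
e_{b}=\frac{[\End(b)]}{[\GL(b)]}=\prod_{i=1}^{b}(1-\LL^{-i})^{-1}.
\]
If a partition $\alpha$ has $b_{k}(\alpha)$ parts equal to $k$, put
\[
\ell(\alpha)=\sum_{k}b_{k}(\alpha),\qquad
e(\alpha)=\prod_{k}e_{b_{k}(\alpha)}.
\]

The commuting variety is $C(n)=\{(A,B)\in\End(n)^{2}:AB=BA\}$. Feit and
Fine \cite{FF} counted its points over a finite field. In motivic form,
their result reads
\begin{equation}\label{eqn: FF}
[C(n)]=[\GL(n)]\sum_{\alpha\vdash n}e(\alpha)\,\LL^{\ell(\alpha)}.
\end{equation}
Bryan and Morrison \cite{BM} discovered what the individual terms
measure. The \emph{Jordan type} of a matrix is the partition formed by
the sizes of all its Jordan blocks, regardless of their eigenvalues. Let
$C(\alpha)\subset C(n)$ be the constructible set of pairs in which $A$
has Jordan type $\alpha$. Our purpose is to give an elementary proof of
their main theorem.

\begin{theorem}[Bryan--Morrison]\label{thm: main}
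For every partition $\alpha$ of $n$,
\begin{equation}\label{eqn: main}
[C(\alpha)]=[\GL(n)]\,e(\alpha)\,\LL^{\ell(\alpha)}.
\end{equation}
The right side, a priori a rational function of $\LL$, lies in
$\ZZ[\LL]$, and the equality holds in $\KV$.
\end{theorem}

The idea is the following. Feit and Fine reduce to the two cases where
$A$ is nilpotent and where $A$ is invertible. Pairs with $B$ invertible
are easy to count, since $B$ then ranges over the stabilizer of $A$. The
flip $(A,B)\mapsto(B,A)$ therefore settles the second case, but it loses
the Jordan type of $A$. We flip only the semisimple parts:
\[
(S+N,\;S'+N')\longmapsto(S'+N,\;S+N').
\]
This moves invertibility from $A$ to $B$ and leaves both Jordan types
where they were.

Summing over $\alpha$ gives a product formula.\footnote{Infinite products
are expanded with coefficients in $\ZZ((\LL^{-1}))$, treating $\LL$ as an
indeterminate. By Euler's formula \eqref{eqn: Euler}, the coefficients
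that occur are expansions of elements of
$\ZZ[\LL^{\pm1},(\LL^{b}-1)^{-1}:b\geq 1]$, so they define elements of
$M_{\CC}$.}

\begin{primedtheorem}[Bryan--Morrison]
In $M_{\CC}[[t_{1},t_{2},\dots]]$ we have
\[
\sum_{\alpha}\frac{[C(\alpha)]}{[\GL(|\alpha|)]}
\prod_{k\geq 1}t_{k}^{b_{k}(\alpha)}
=\prod_{k\geq 1}\prod_{m\geq 1}\left(1-\LL^{2-m}t_{k}\right)^{-1}.
\]
\end{primedtheorem}

The remaining theorem of \cite{BM} follows from the same lemmas. Given
$\nvec=(n_{1},\dots,n_{r})$, let $V=\bigoplus_{i\in\ZZ/r}V_{i}$ with
$V_{i}=\CC^{n_{i}}$, and let $G(\nvec)=\prod_{i}\GL(V_{i})$. Denote by
$C(\nvec)$ the variety of commuting pairs $(A,B)$ of endomorphisms of $V$
with $AV_{i}\subset V_{i+1}$ and $BV_{i}\subset V_{i}$ for all $i$. Put
$t=t_{1}\cdots t_{r}$. For $a,b\in\ZZ/r$ put
$t_{[a,b]}=t_{a}t_{a+1}\cdots t_{b}$, a product of between $1$ and $r$
cyclically consecutive variables.

\begin{theorem}[Bryan--Morrison]\label{thm: cyclic}
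In $M_{\CC}[[t_{1},\dots,t_{r}]]$ we have
\[
\sum_{\nvec}\frac{[C(\nvec)]}{[G(\nvec)]}\,t_{1}^{n_{1}}\cdots t_{r}^{n_{r}}
=\prod_{m\geq 1}\Bigl((1-\LL t^{m})^{-1}\prod_{k\geq 0}\,
\prod_{a,b\in\ZZ/r}\bigl(1-\LL^{-k}t_{[a,b]}t^{m-1}\bigr)^{-1}\Bigr).
\]
\end{theorem}

\begin{remark}
The proofs in \cite{BM} use the power structure of Gusein-Zade, Luengo,
and Melle-Hern\'andez \cite{GLM}, extended to stacks and to infinitely
many variables. They take place in a completion of $\KV[\LL^{-1}]$, into
which $\KV$ does not inject, since Borisov \cite{Bor} later showed that
$\LL$ is a zero divisor. Fulman and Guralnick \cite{FG} have a short
proof of the Feit--Fine count over $\FF_{q}$ by means of a product over
irreducible polynomials. Jordan types can be tracked in their proof, but
it computes numbers of points, and the motivic counterpart of their
product is again a power structure. The proof of Theorem~\ref{thm: main}
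below needs no product over eigenvalues, and no stacks, symmetric powers,
completions, or infinite series.
\end{remark}

\begin{remark}
Lemmas~\ref{lem: orbit}, \ref{lem: Fitting}, and \ref{lem: B invertible}
are motivic versions of the three steps of \cite{FF}. See Huang
\cite{Hua} for a recent account of those steps, and Wyss
\cite[\S 2.3]{Wys} for a motivic use of the splitting into nilpotent and
invertible parts. The graded Jordan form in \S\ref{subsec: cyclic} is the
one used in \cite{BM}. Our contribution is Lemma~\ref{lem: swap}, which
we have not seen used for this purpose. In terms of sheaves on $\CC^{2}$,
it translates the summand supported at $(x,y)$ to the point $(y,x)$, so
it draws on the same translation invariance as \cite{BM}.
\end{remark}

\section{Constructible maps and the Grothendieck ring of varieties}

This section collects the standard facts that turn bijections of linear
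algebra into equalities of classes. We work with complex points
throughout.

A constructible set is a finite disjoint union of locally closed
subvarieties of a variety, and its class is the sum of their classes. A
map is \emph{constructible} if its graph is. By Chevalley's theorem, any
set or map defined from polynomial equations by finitely many Boolean
operations and quantifiers over $\CC$ is constructible. This covers the
set of matrices of a given Jordan type, the reduced echelon basis of a
subspace, and the rational canonical form of a matrix (the direct sum of
the companion matrices of its invariant factors). It also covers the
Jordan decomposition $A\mapsto(S,N)$, which is defined by the conditions
that $A=S+N$, $SN=NS$, $N^{n}=0$, and some conjugate of $S$ is diagonal.

\begin{lemma}[cf.\ {\cite[\S 2]{Bri}}]\label{lem: bijection}
If there is a constructible bijection $X\to Y$, then $[X]=[Y]$ in $\KV$.
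\end{lemma}

\begin{proof}
Cut the graph into irreducible locally closed pieces and consider its two
projections. It is then enough to show that $[Z]=[p(Z)]$ when $p$ is an
injective morphism from an irreducible variety $Z$. In characteristic
zero, such a $p$ is birational onto the closure of its image. It
therefore maps a dense open set $U\subset Z$ isomorphically onto a
locally closed subvariety. Apply induction on dimension to the pieces of
$Z\setminus U$.
\end{proof}

We use Lemma~\ref{lem: bijection} without further comment. In the next
two lemmas, $V$ is graded as in the introduction, $n=\dim V$, and
$G=G(\nvec)$. Theorem~\ref{thm: main} requires only the case $r=1$, where
$G=\GL(n)$ and $C(\nvec)=C(n)$.

\begin{lemma}\label{lem: conjugator}
On the set of pairs $(A,A')$ of $G$-conjugate endomorphisms of $V$, there
is a constructible map $(A,A')\mapsto g=g(A,A')\in G$ with $A=gA'g^{-1}$.
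\end{lemma}

\begin{proof}
The block diagonal solutions $g$ of $Ag=gA'$ form a vector space. Let
$g_{1},\dots,g_{d}$ be its reduced echelon basis. The polynomial
$\det(\sum c_{i}g_{i})$ is non-zero of degree $n$, so it does not vanish
at every $c\in\{0,\dots,n\}^{d}$. Take $g=\sum c_{i}g_{i}$ for the
lexicographically first $c$ at which it is non-zero.
\end{proof}

An endomorphism $J$ with $JV_{i}\subset V_{i+1}$ makes $V$ a
representation of the cyclic quiver with $r$ vertices. When $r=1$, its
indecomposable summands are the Jordan blocks of $J$.

\begin{lemma}\label{lem: orbit}
Suppose that $(V,J)\cong\bigoplus_{j}I_{j}^{\oplus b_{j}}$ with the
$I_{j}$ indecomposable and pairwise non-isomorphic. Let $O$ be the
$G$-orbit of $J$, and let $C_{O}=\{(A,B)\in C(\nvec):A\in O\}$. Then
$[C_{O}]$ is $[O]$ times a power of $\LL$ in $\KV$, and
\[
\frac{[C_{O}]}{[G]}=\prod_{j}e_{b_{j}}\qquad\text{in }M_{\CC}.
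\]
\end{lemma}

\begin{proof}
Let $E$ be the endomorphism algebra of $(V,J)$, that is, the algebra of
block diagonal matrices commuting with $J$. Its unit group $E^{\times}$
is the stabilizer of $J$ in $G$. With $g_{A}=g(A,J)$, we have
constructible bijections
\begin{align*}
O\times E&\to C_{O},&(A,h)&\mapsto(A,\,g_{A}hg_{A}^{-1}),\\
O\times E^{\times}&\to G,&(A,h)&\mapsto g_{A}h.
\end{align*}
Hence $[C_{O}]=[O]\,\LL^{\dim E}$ and $[G]=[O][E^{\times}]$.

It is a standard part of Krull--Schmidt theory that
$E/\rad E\cong\prod_{j}\End(b_{j})$; see \cite[\S 1.3]{Brion}. An element
of $E$ is a unit exactly when its image in this quotient is. A linear
splitting of the quotient map therefore gives
\[
E\cong\rad E\times\prod_{j}\End(b_{j}),\qquad
E^{\times}\cong\rad E\times\prod_{j}\GL(b_{j})
\]
as varieties. Thus $[C_{O}]/[G]=[E]/[E^{\times}]=\prod_{j}e_{b_{j}}$.
\end{proof}

\section{The main argument}

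We begin by running the argument of Feit and Fine, recording Jordan types
as far as it allows. The exchange of semisimple parts then supplies the
one equality that is missing for Theorem~\ref{thm: main}.

\subsection{Proof of the Feit--Fine formula}

Let $\Cnil(\alpha)$, $\CAinv(\alpha)$, and $\CBinv(\alpha)$ be the
subsets of $C(\alpha)$ on which, respectively, $A$ is nilpotent, $A$ is
invertible, and $B$ is invertible. In all three, $\alpha$ is the Jordan
type of $A$. For the empty partition, each is a point. Write
$\beta\cup\gamma=\alpha$ if $b_{k}(\beta)+b_{k}(\gamma)=b_{k}(\alpha)$
for all $k$.

Let $D(i,j)$ be the variety of decompositions $\CC^{i+j}=V'\oplus V''$
with $\dim V'=i$. An invertible matrix amounts to such a decomposition
together with a basis of each summand. Comparing these bases with the
reduced echelon bases, we get
\begin{equation}\label{eqn: D}
[\GL(i+j)]=[D(i,j)]\,[\GL(i)]\,[\GL(j)].
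\end{equation}

\begin{lemma}\label{lem: Fitting}
In $\KV$ we have
\[
[C(\alpha)]=\sum_{\beta\cup\gamma=\alpha}
[D(|\beta|,|\gamma|)]\,[\Cnil(\beta)]\,[\CAinv(\gamma)].
\]
\end{lemma}

\begin{proof}
Let $n=|\alpha|$. By Fitting's lemma there is a unique $A$-stable
decomposition $\CC^{n}=V'\oplus V''$ with $A$ nilpotent on $V'$ and
invertible on $V''$, namely $V'=\ker A^{n}$ and $V''=\im A^{n}$. Any $B$
commuting with $A$ preserves both summands. Send $(A,B)$ to this
decomposition together with the two restricted pairs, written in reduced
echelon bases. This is a constructible bijection from $C(\alpha)$ to the
disjoint union of the products in the statement. Its inverse is the
direct sum.
\end{proof}

The nilpotent matrices of Jordan type $\beta$ form a single orbit
$O_{\beta}$, so Lemma~\ref{lem: orbit} gives
$[\Cnil(\beta)]=[\GL(|\beta|)]\,e(\beta)$ in $M_{\CC}$. Together with
\eqref{eqn: D}, this turns Lemma~\ref{lem: Fitting} into
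\begin{equation}\label{eqn: reduction}
\frac{[C(\alpha)]}{[\GL(|\alpha|)]}
=\sum_{\beta\cup\gamma=\alpha}e(\beta)\,
\frac{[\CAinv(\gamma)]}{[\GL(|\gamma|)]}.
\end{equation}

\begin{lemma}\label{lem: B invertible}
In $\KV$ we have $[\CBinv(\gamma)]=[\GL(|\gamma|)]\,\LL^{\ell(\gamma)}$.
\end{lemma}

\begin{proof}
Let $\mathcal{R}$ be the set of rational canonical forms of Jordan type
$\gamma$. Write $R_{A}$ for the rational canonical form of $A$, and put
$g_{A}=g(A,R_{A})$. An invertible matrix $B$ commutes with $A$ if and
only if $h=Bg_{A}$ satisfies $hR_{A}h^{-1}=A$. Therefore
\[
\CBinv(\gamma)\to\mathcal{R}\times\GL(|\gamma|),\qquad
(A,B)\mapsto(R_{A},\,Bg_{A})
\]
is a constructible bijection: from $(R,h)$ we recover $A=hRh^{-1}$, and
then $B=hg_{A}^{-1}$.

For $R\in\mathcal{R}$, let $f_{k}(x)=\prod_{i}(x-\lambda_{k,i})$, where
the $\lambda_{k,i}$ are the eigenvalues of the $b_{k}(\gamma)$ Jordan
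blocks of size $k$. By the Jordan normal form theorem,
$R\mapsto(f_{k})_{k}$ is a bijection from $\mathcal{R}$ to the space of
tuples of monic polynomials with $\deg f_{k}=b_{k}(\gamma)$. This is an
affine space of dimension $\ell(\gamma)$. The bijection is constructible,
because its graph is defined by the existence of the $\lambda_{k,i}$ and
of a matrix conjugating $R$ to the corresponding Jordan matrix. Hence
$[\mathcal{R}]=\LL^{\ell(\gamma)}$.
\end{proof}

From the definition of $e_{i}$, with $e_{-1}=0$, we have
\begin{equation}\label{eqn: recursion}
\LL^{-i}e_{i}=e_{i}-e_{i-1}.
\end{equation}
Thus $\sum_{i=0}^{b}e_{i}\,\LL^{b-i}$ telescopes to $e_{b}\,\LL^{b}$.
Taking $b=b_{k}(\alpha)$ and multiplying over $k$ gives
\begin{equation}\label{eqn: telescope}
\sum_{\beta\cup\gamma=\alpha}e(\beta)\,\LL^{\ell(\gamma)}
=e(\alpha)\,\LL^{\ell(\alpha)}.
\end{equation}

The flip $(A,B)\mapsto(B,A)$ shows that $[\CAinv(\gamma)]$ and
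$[\CBinv(\gamma)]$ have the same sum over all $\gamma$ of a given size.
So after summing \eqref{eqn: reduction} over $\alpha\vdash n$, we may
replace the former by the latter. Lemma~\ref{lem: B invertible} and
\eqref{eqn: telescope} then give \eqref{eqn: FF} in $M_{\CC}$.

\subsection{Proof of Theorem~\ref{thm: main}}

The replacement just made is valid for each $\gamma$ separately.

\begin{lemma}\label{lem: swap}
In $\KV$ we have $[\CAinv(\gamma)]=[\CBinv(\gamma)]$.
\end{lemma}

\begin{proof}
Let $A=S+N$ and $B=S'+N'$ be the Jordan decompositions of two commuting
matrices, with $S$ and $S'$ semisimple. Since $S,N$ are polynomials in
$A$ and $S',N'$ are polynomials in $B$, all four commute. Hence
\[
\sigma(A,B)=(S'+N,\;S+N')
\]
is again a commuting pair, and the two sums displayed are its Jordan
decompositions. It follows that $\sigma$ is a constructible involution of
the commuting variety. A matrix has the same Jordan type as its nilpotent
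part, and it is invertible exactly when its semisimple part is. So
$\sigma$ interchanges $\CAinv(\gamma)$ and $\CBinv(\gamma)$.
\end{proof}

Substituting Lemmas~\ref{lem: swap} and \ref{lem: B invertible} into
\eqref{eqn: reduction} and using \eqref{eqn: telescope}, we obtain
\[
\frac{[C(\alpha)]}{[\GL(n)]}
=\sum_{\beta\cup\gamma=\alpha}e(\beta)\,\LL^{\ell(\gamma)}
=e(\alpha)\,\LL^{\ell(\alpha)}.
\]
This is \eqref{eqn: main} in $M_{\CC}$.

To remove the localization, it suffices to know that $[C(\alpha)]\in\KV$
is some polynomial in $\LL$ with integer coefficients. Indeed, the
Hodge--Deligne polynomial extends to a ring homomorphism
$M_{\CC}\to\QQ(u,v)$ with $\LL\mapsto uv$, so such a polynomial must equal
the right side of \eqref{eqn: main} as a rational function. By
Lemmas~\ref{lem: orbit}--\ref{lem: swap}, we need only check that
$[D(i,j)]$ and $[O_{\beta}]$ lie in $\ZZ[\LL]$. Recall that the classes
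of Grassmannians and partial flag varieties do, by the Schubert cell
decomposition.

The complements of a subspace $V'$ are the graphs of the linear maps to
$V'$ from the coordinate complement determined by its echelon form. Hence
$[D(i,j)]=\LL^{ij}\,[\Gr(i,i+j)]$.

A nilpotent matrix $A$ determines the flag $K_{i}=\ker A^{i}$, and
prescribing its Jordan type is the same as prescribing the dimensions of
this flag. The matrices with a given flag of kernels are those for which
$AK_{i}\subset K_{i-1}$ and the induced map
$K_{i+1}/K_{i}\to K_{i}/K_{i-1}$ is injective, for all $i\geq 1$. Choose
a basis adapted to the flag by row reduction. In this basis they are the
strictly block upper triangular matrices whose blocks just above the
diagonal are injective. Injective maps $\CC^{c}\to\CC^{d}$ have class
$\prod_{i=0}^{c-1}(\LL^{d}-\LL^{i})$. So $[O_{\beta}]$ is a product of
such classes, a power of $\LL$, and the class of a partial flag variety.
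This finishes the proof of Theorem~\ref{thm: main}. \qed

\subsection{Proof of Euler's formula and of Theorem 1$'$}

We recall the classical argument. Let $F(z)=\sum_{b\geq 0}e_{b}z^{b}$,
regarded in $\ZZ[[\LL^{-1}]][[z]]$. Equation~\eqref{eqn: recursion} says
that $F(\LL^{-1}z)=(1-z)F(z)$. Since $F(\LL^{-k}z)\to 1$ as $k\to\infty$,
iteration gives
\begin{equation}\label{eqn: Euler}
F(z)=\prod_{k\geq 0}(1-\LL^{-k}z)^{-1}.
\end{equation}
By Theorem~\ref{thm: main}, the left side of Theorem~1$'$ is
$\prod_{k\geq 1}F(\LL t_{k})$. By \eqref{eqn: Euler}, so is the right
side. \qed

\subsection{Proof of Theorem~\ref{thm: cyclic}}\label{subsec: cyclic}

Let $(A,B)\in C(\nvec)$ and $n=\dim V$. The subspaces $\ker A^{n}$ and
$\im A^{n}$ are graded. Graded decompositions of $V$ with dimension
vectors $\nvec'$ and $\nvec''$ form the variety
$\prod_{i}D(n_{i}',n_{i}'')$, whose class is
$[G(\nvec)]/([G(\nvec')][G(\nvec'')])$ by \eqref{eqn: D}. The bijection
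in the proof of Lemma~\ref{lem: Fitting} therefore factors the left side
of Theorem~\ref{thm: cyclic} as $Z^{\mathrm{inv}}Z^{\mathrm{nil}}$, where
the two series are formed in the same way from the pairs with $A$
invertible and with $A$ nilpotent.

If $A$ is invertible, then all the $n_{i}$ equal some $d$. Write $A_{i}$
and $B_{i}$ for the restrictions to $V_{i}$. The equations
$B_{i+1}=A_{i}B_{i}A_{i}^{-1}$ determine $B$ from $B_{1}$, and they leave
the single condition that $B_{1}$ commute with $T=A_{r}\cdots A_{1}$.
Thus $(A,B)\mapsto(A_{1},\dots,A_{r-1},(B_{1},T))$ identifies these pairs
with $\GL(d)^{r-1}\times\bigsqcup_{\gamma\vdash d}\CBinv(\gamma)$. By
Lemma~\ref{lem: B invertible},
\[
Z^{\mathrm{inv}}=\sum_{\gamma}\LL^{\ell(\gamma)}t^{|\gamma|}
=\prod_{m\geq 1}(1-\LL t^{m})^{-1}.
\]

If $A$ is nilpotent, the usual construction of a Jordan basis chooses,
for each $j\geq 1$, a complement to $\ker A^{j-1}+A\ker A^{j+1}$ in
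$\ker A^{j}$. These spaces are graded, so the basis can be taken
homogeneous. Hence $(V,A)$ is a direct sum of representations $I(a,j)$,
where $I(a,j)$ has a basis $v,Av,\dots,A^{j-1}v$ with $v$ in degree
$a\in\ZZ/r$ and $A^{j}v=0$. The $I(a,j)$ are indecomposable and pairwise
non-isomorphic. By the Krull--Schmidt theorem, the nilpotent orbits for
all $\nvec$ are thus indexed by the finitely supported families of
multiplicities of the $I(a,j)$. Summing Lemma~\ref{lem: orbit} over these
families gives
\[
Z^{\mathrm{nil}}
=\prod_{a\in\ZZ/r}\,\prod_{j\geq 1}F(t_{a}t_{a+1}\cdots t_{a+j-1})
=\prod_{m\geq 1}\,\prod_{a,b\in\ZZ/r}F\bigl(t_{[a,b]}t^{m-1}\bigr),
\]
where we have reindexed by $m=\lceil j/r\rceil$ and $b=a+j-1$ in $\ZZ/r$.
Expanding $F$ by \eqref{eqn: Euler} and multiplying by $Z^{\mathrm{inv}}$
proves Theorem~\ref{thm: cyclic}. \qed

\end{document}
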